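\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\one{\mathbf{1}}
\def\d{\partial}
\def\eps{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A necessary and sufficient condition for uniform convergence to quasi-stationarity
of one-dimensional diffusions with killing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the absorbed one-dimensional diffusions with killing whose conditional
distributions converge in total variation, uniformly in the initial law. The criterion is
explicit in the speed measure $m$ and the killing measure $k$, and needs no assumption on the
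boundaries. When it holds, the rate of convergence is exactly the spectral gap. For a diffusion on
natural scale with $0$ regular or exit and $\infty$ entrance, it reads
$\limsup_{x\to0}x\log(1/x)\,m([x,2x])<\infty$, whatever the killing. This condition can fail,
which gives a negative answer to a question of Champagnat and Villemonais. We also compute the
time at which uniform mixing sets in, and we characterize uniform ergodicity of the $Q$-process
and intrinsic ultracontractivity.
\end{abstract}

\noindent\textit{Keywords:} diffusions with killing; quasi-stationary distribution; uniform
convergence; $Q$-process; intrinsic ultracontractivity.

\medskip\noindent\textit{2020 Mathematics Subject Classification.} Primary: 60J60; 37A25.
Secondary: 60J70; 47D08.

\section{Introduction}

This paper deals with the long-time behavior, given survival, of a regular diffusion $X$ on an open
interval $E$. The process dies at a time $\tau_\d$, either on reaching an endpoint of $E$ or by being
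killed inside $E$. It is taken on natural scale, with arbitrary speed measure $m$ and killing measure $k$.

For a probability measure $\mu$ on $E$, write $\Phi_t(\mu)=\PP_\mu(X_t\in\cdot\mid t<\tau_\d)$. A
\emph{quasi-stationary distribution} is a common fixed point of the maps $\Phi_t$. We ask for which
pairs $(m,k)$ there are a probability measure $\alpha$ on $E$ and constants $C,\gamma>0$ such that
\begin{equation}\label{eq:unif}
\|\Phi_t(\mu)-\alpha\|_{TV}\le Ce^{-\gamma t}\qquad\text{for all $\mu$ and all }t\ge0,
\end{equation}
where $\|\mu-\nu\|_{TV}=\sup_A|\mu(A)-\nu(A)|$.

Existence, uniqueness and convergence from a fixed initial law are known in many situations, see
\cite{SE,CCLMMS,Littin,KS,Takeda,CV23}. The uniform estimate \eqref{eq:unif} was studied by
Champagnat and Villemonais on $E=(0,\infty)$, when $0$ is regular or exit and $\infty$ is entrance,
that is, when
\begin{equation}\label{eq:standing}
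\int_0^\infty y\,(m+k)(dy)<\infty .
\end{equation}
They prove it in \cite[Thm.\,3.1]{CV17} under two further hypotheses. The first is that, for some
$t$, the diffusion without killing started from $x$ survives until $t$ with probability $O(x)$.
The second is that the probability of being killed before hitting $0$ is $O(x)$, or that $dk/dm$
is bounded near $0$. When $k=0$, they show in \cite{CV18} that the first hypothesis is necessary,
and that it follows from
\begin{equation}\label{eq:test}
\int_0^1\sup_{y\le x}\Big(\frac1y\int_{(0,y)}z^2\,m(dz)\Big)\frac{dx}x<\infty .
\end{equation}
They leave as an open problem to prove \eqref{eq:unif} in the remaining cases. A positive solution,
for drifted Brownian motions, is stated in the preprint \cite{HZ}.

We give a necessary and sufficient condition for \eqref{eq:unif}, valid for every $E$, $m$ and $k$
(Theorem~\ref{thm:main}). Under \eqref{eq:standing} it becomes
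\begin{equation}\label{eq:log}
\limsup_{x\to0}\ x\log(1/x)\,m([x,2x])<\infty .
\end{equation}
This improves on \cite{CV17} in four ways. The extra hypothesis on the killing is removed. The
hypothesis on the diffusion is replaced by an explicit and exact one. Assumption \eqref{eq:standing}
is no longer needed, so natural boundaries are covered. Finally, the best $\gamma$ is identified.
Since \eqref{eq:standing} does not imply \eqref{eq:log}, the problem of \cite{CV18} has a negative
answer, and the statement in \cite{HZ} does not hold in full generality. We confirm this by a short
independent computation in Subsection~\ref{sec:lit}.

As in \cite{CV16,CV18,KaS}, the issue is to compare the probability of surviving until time $t$ with
the probability $h(x)$ of reaching a fixed interior point. The obstruction is a sequence of traps
near the boundary. A trap at $x$ with escape rate $\Lambda$ holds the process until time $t$ with
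probability about $e^{-\Lambda t}$, which exceeds $h(x)$ as long as $t<\log(1/h(x))/\Lambda$. We show
that, when the Green function has finite trace, this is the only obstruction. The main tool is a bound
on exponential moments of hitting times which holds up to the bottom of the spectrum.

Section~\ref{sec:setting} describes the processes and their Green function. The results are stated in
Section~\ref{sec:results} and illustrated in Section~\ref{sec:examples}. Section~\ref{sec:hitting}
contains the estimates on hitting times, and Section~\ref{sec:proofs} completes the proofs.

\section{Diffusion processes with killing and their Green function}\label{sec:setting}

Let $E=(e_-,e_+)$ with $-\infty\le e_-<e_+\le\infty$. Let $m$ and $k$ be locally finite measures on
$E$, with $m$ of full support. Take a Brownian motion $B$ with occupation densities $L^y_s$, and kill
it when it leaves $E$ or when $\int L^y_s\,k(dy)$ exceeds an independent standard exponential variable.
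The process $X$ is its time change by the inverse of $s\mapsto\int L^y_s\,m(dy)$, and
$\tau_\d\in(0,\infty]$ is the lifetime of $X$. We write $P_tf(x)=\EE_x[f(X_t);\,t<\tau_\d]$, and $T_y$ for
the hitting time of $y$, which is infinite if $X$ dies first.

We assume that $E\ne\RR$ or $k\ne0$. This is no restriction, because replacing $k$ by $k+m$ does not
change $\Phi_t$. The letters $c,C$ denote positive constants which may change from line to line, and
$f_1\asymp f_2$ means $cf_2\le f_1\le Cf_2$. We write $x\to\d E$ when $x$ leaves every compact subset of $E$.
Derivatives are right derivatives.

We use the following classical facts, see \cite[Ch.\,4]{IM} and \cite[Ch.\,II]{BS}.
\begin{itemize}
\item[(F1)] $(P_t)$ is a strongly continuous self-adjoint contraction semigroup on $L^2(m)$. It has a
symmetric, positive, jointly continuous density $p_t(x,y)$ with respect to $m$, and
$p_t(x,y)\to0$ as $t\to0$ if $x\ne y$.
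\item[(F2)] For each $\lambda\ge0$, the equation $f''=2f\,(k+\lambda m)$ has positive convex solutions
$\varphi_\lambda$ (non-decreasing) and $\psi_\lambda$ (non-increasing) such that
$\varphi_\lambda'\psi_\lambda-\varphi_\lambda\psi_\lambda'=2$ and, for $x\le y$,
\begin{gather*}
\EE_x[e^{-\lambda T_y};\,T_y<\infty]=\frac{\varphi_\lambda(x)}{\varphi_\lambda(y)},\qquad
\EE_y[e^{-\lambda T_x};\,T_x<\infty]=\frac{\psi_\lambda(y)}{\psi_\lambda(x)},\\
\int_0^\infty e^{-\lambda t}p_t(x,y)\,dt=\varphi_\lambda(x)\psi_\lambda(y).
\end{gather*}
\end{itemize}
Fix $o\in E$. Write $\varphi=\varphi_0$ and $\psi=\psi_0$, normalized by $\varphi(o)=\psi(o)$, and set
\[
G(x,y)=\varphi(x\wedge y)\psi(x\vee y),\quad g=\varphi\psi,\quad \rho=\varphi/\psi,\quad u=\log\rho,\quad
h(x)=\PP_x(T_o<\infty).
\]
Thus $h=G(\cdot,o)/g(o)$ is proportional to $\psi$ on $[o,e_+)$ and to $\varphi$ on $(e_-,o]$, and
$P_th\le h$. With $q_+=-\psi'/\psi$ and $q_-=\varphi'/\varphi$, we have
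\begin{gather}
\rho'=2/\psi^2,\qquad u'=q_++q_-=2/g,\qquad |g'|\le2,\label{eq:der}\\
G(x,y)=\sqrt{g(x)g(y)}\,e^{-|u(x)-u(y)|/2}\le g(x)\wedge g(y).\label{eq:DH}
\end{gather}

These functions can be read off $k$, up to universal factors. Define
\begin{gather*}
w_+(x)=\inf_{x<y<e_+}\Big(\frac1{y-x}+2k((x,y))\Big),\qquad
w_-(x)=\inf_{e_-<y<x}\Big(\frac1{x-y}+2k((y,x])\Big),\\
\ell(x)=\frac1{w_+(x)+w_-(x)},\qquad I_x=\Big[x-\frac{\ell(x)}2,\,x+\frac{\ell(x)}2\Big],\\
H(x)=\int_o^{x\vee o}w_+(y)\,dy+\int_{x\wedge o}^ow_-(y)\,dy,\qquad
U(x)=\Big|\int_o^x\frac{dy}{\ell(y)}\Big| .
\end{gather*}
Note that $\ell(x)\le(x-e_-)\wedge(e_+-x)$, so $I_x\subset E$. The next lemma is a version for measures of
Otelbaev's inequalities (see \cite{CS}), and \eqref{eq:DH} is the representation of Davies and
Harrell \cite{DH}.

\begin{lem}\label{lem:otelbaev}
We have $q_\pm\le w_\pm\le4q_\pm$. Consequently
\begin{equation}\label{eq:compare}
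2\ell\le g\le8\ell,\qquad \log(1/h)\le H\le4\log(1/h),\qquad |u|\le U\le4|u| .
\end{equation}
On $I_x$ we have $\ell(x)\le g\le9\ell(x)$, and the increment of $u$ over each half of $I_x$ lies in
$[1/9,1]$. The function $u$ maps $E$ onto $\RR$.
\end{lem}

\begin{proof}
For $y>x$, the equation for $\psi$ and convexity give
\[
-\psi'(x)=-\psi'(y-)+2\int_{(x,y)}\psi\,dk,\qquad
0\le-\psi'(y-)\le\frac{\psi(x)-\psi(y)}{y-x}\le-\psi'(x).
\]
Hence $q_+\le w_+$. If $\psi(y)=\psi(x)/2$ for some $y$, they also give $2q_+(x)\ge1/(y-x)$ and
$q_+(x)\ge k((x,y))$, so $w_+(x)\le4q_+(x)$. Otherwise $\psi>\psi(x)/2$ on $(x,e_+)$. Then $e_+=\infty$,
since for finite $e_+$ we have $\PP_y(T_x<\infty)\le(e_+-y)/(e_+-x)$. In this case
$w_+(x)\le2k((x,\infty))\le2q_+(x)$. The proof for $q_-$ is the same, starting from
$\varphi'(x)=\varphi'(y)+2\int_{(y,x]}\varphi\,dk$.

The other bounds follow from \eqref{eq:der}. Finally, $\int dx/g(x)$ diverges at a finite endpoint
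because $g\le8\ell$, and at an infinite one because $g$ is Lipschitz.
\end{proof}

For $b\ne o$, let $E_b$ be the component of $E\setminus\{b\}$ which does not contain $o$. The process killed
at $T_b$ is a diffusion of the same type on $E_b$. We denote its semigroup, density and Green function by
$P^b_t$, $p^b_t$ and $G_b$, and the bottom of its spectrum by $\Lambda(b)$. Kernels act by integration
against $m$, so that, on $L^2(E_b,m)$,
\[
\|P_t^b\|=e^{-t\Lambda(b)},\qquad\|G_b\|=1/\Lambda(b).
\]
The two endpoints play symmetric roles, and \emph{we write the arguments for $b>o$ only}. The Markov
property gives, for $x,y\in E_b$,
\begin{gather}
G_b(x,y)=G(x,y)-\frac{h(x)}{h(b)}G(b,y)=\psi(x)\psi(y)\big(\rho(x\wedge y)-\rho(b)\big),\label{eq:Gb}\\
\PP_x(T_b<\infty)=\frac{h(x)}{h(b)},\qquad \PP_x(T_b>t\mid T_b<\infty)=\frac{P^b_th(x)}{h(x)}.\label{eq:cond}
\end{gather}
Put $\eps(b)=\int_{E_b}g\,dm$. From \eqref{eq:Gb}, \eqref{eq:DH} and the Hilbert--Schmidt bound on $\|G_b\|$,
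\begin{equation}\label{eq:eps}
G_bh\le\eps(b)\,h,\qquad \Lambda(b)\ge1/\eps(b),\qquad \int_{E_b}\psi^2\,dm\le\eps(b)/\rho(b).
\end{equation}

\section{Quasi-stationary behavior of diffusion processes with killing}\label{sec:results}

\subsection{Uniform convergence to the quasi-stationary distribution}

Set $a(x)=\ell(x)\,m(I_x)$. This is the time scale on which the process leaves $I_x$ or is killed.

\bigskip\noindent\textbf{Condition (K1)}\quad $\displaystyle\int_E\ell(x)\,m(dx)<\infty$.

\bigskip\noindent\textbf{Condition (K2)}\quad $\displaystyle\limsup_{x\to\d E}H(x)\,a(x)<\infty$.

\bigskip
By \eqref{eq:compare}, (K1) means that $\int g\,dm<\infty$. It implies $\eps(b)\to0$ and
$\Lambda(b)\to\infty$ as $b\to\d E$. We measure the dependence on the starting point by
\[
\Delta(t)=\sup_{x,y\in E}\|\Phi_t(\delta_x)-\Phi_t(\delta_y)\|_{TV}\in[0,1].
\]

\begin{thm}\label{thm:main}
The following properties are equivalent.
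\begin{itemize}
\item[\textup{(i)}] Conditions \textup{(K1)} and \textup{(K2)} hold.
\item[\textup{(ii)}] The estimate \eqref{eq:unif} holds for some $\alpha$ and some $C,\gamma>0$.
\item[\textup{(iii)}] $\Delta(t)<1$ for some $t>0$.
\end{itemize}
When they hold, $\alpha$ is the only quasi-stationary distribution and
\begin{equation}\label{eq:rate}
ce^{-(\lambda_1-\lambda_0)t}\le\sup_\mu\|\Phi_t(\mu)-\alpha\|_{TV}\le Ce^{-(\lambda_1-\lambda_0)t},
\qquad t\ge0,
\end{equation}
where $-\lambda_0>-\lambda_1$ are the two largest eigenvalues of the generator in $L^2(m)$.
\end{thm}

The times at which (iii) holds can be computed. Define
\[
t_*=\limsup_{b\to\d E}\frac{\log(1/h(b))}{\Lambda(b)},\qquad
t^*=\limsup_{b\to\d E}\frac{|u(b)|}{\Lambda(b)}
\]
if (K1) holds, and $t_*=t^*=\infty$ otherwise.

\begin{thm}\label{thm:time}
We have $\Delta(t)=1$ for $0<t<t_*$, and $\Delta(t)<1$ for $t>t_*$.
\end{thm}

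The asymptotics of the survival probability and the ergodicity of the $Q$-process, which
\cite[Prop.\,3.2, Thm.\,3.3]{CV17} obtain under the same hypotheses as \eqref{eq:unif}, need only (K1).
Related non-uniform results can be found in \cite{Takeda,CV23}.

\begin{prop}\label{prop:eta}
Assume \textup{(K1)}. Then $m(h)<\infty$, and $L^2(m)$ has an orthonormal basis of continuous functions
$\phi_n$ with
\[
P_t\phi_n=e^{-\lambda_nt}\phi_n,\qquad 0<\lambda_0<\lambda_1\le\cdots,\qquad|\phi_n|\le C_nh,\qquad\phi_0\asymp h.
\]
Set $\alpha=\phi_0m/m(\phi_0)$ and $\eta=m(\phi_0)\phi_0$. For $V=1$ and for $V=h$,
\begin{equation}\label{eq:V}
\big|P_tf-e^{-\lambda_0t}\alpha(f)\,\eta\big|\le Ce^{-\lambda_1t}\,V
\qquad\text{for all $t\ge0$ and all measurable $f$ with }|f|\le V.
\end{equation}
In particular $e^{\lambda_0t}\PP_x(t<\tau_\d)\to\eta(x)$ uniformly in $x$. Moreover
$\|\Phi_t(\mu)-\alpha\|_{TV}\le Ce^{-(\lambda_1-\lambda_0)t}/\mu(\eta)$ for all $\mu$, and $\alpha$ is the only
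quasi-stationary distribution.
\end{prop}

A \emph{ground state} is a positive continuous $\phi\in L^2(m)$ such that $P_t\phi=e^{-\lambda t}\phi$ for some
$\lambda\ge0$ and all $t$. It defines Markov kernels $Q_tf=e^{\lambda t}P_t(\phi f)/\phi$.

\begin{thm}\label{thm:Q}
Assume \textup{(K1)}. For each $s$ and each $A\in\sigma(X_r,\,r\le s)$, the limit
$\QQ_x(A)=\lim_{t\to\infty}\PP_x(A\mid t<\tau_\d)$ exists. Under $(\QQ_x)$, $X$ is a Markov process whose
kernels $Q_t$ are those of the ground state $\eta$. With $\beta=\eta\alpha$,
\[
\sup_x\|Q_t(x,\cdot)-\beta\|_{TV}\le Ce^{-(\lambda_1-\lambda_0)t}.
\]
Conversely, if the kernels of some ground state satisfy $\sup_x\|Q_t(x,\cdot)-\beta\|_{TV}\to0$ for a
probability measure $\beta$ on $E$, then \textup{(K1)} holds.
\end{thm}

A classical route to \eqref{eq:unif} is intrinsic ultracontractivity \cite{DS,KP}. We say that $X$ is
\emph{intrinsically ultracontractive at time $t$} if it has a ground state $\phi$ such that
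$p_t(x,y)\le C\phi(x)\phi(y)$ on $E^2$.

\begin{thm}\label{thm:IU}
The process is intrinsically ultracontractive at every time $t>t^*$ and at no time $t<t^*$. It is so at
some time if and only if \textup{(K1)} holds and $\limsup_{x\to\d E}U(x)a(x)<\infty$. It is so at all times
if and only if \textup{(K1)} holds and this upper limit is $0$.
\end{thm}

Since $\log(1/h)\le|u|=2\log(1/h)+\log(g/g(o))$, we always have $t_*\le t^*$, and $t^*\le2t_*$ when $g$ is
bounded. On a bounded interval, \eqref{eq:unif} is therefore equivalent to intrinsic ultracontractivity
at some time. We make no claim at the critical times $t_*$ and $t^*$ themselves.

These results are proved in Section~\ref{sec:proofs}.

\subsection{On Conditions (K1) and (K2)}

We first relate (K2) to the critical times.

\begin{prop}\label{prop:explicit}
Under \textup{(K1)}, with universal constants,
\[
t_*\asymp\limsup_{x\to\d E}H(x)a(x),\qquad t^*\asymp\limsup_{x\to\d E}U(x)a(x).
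\]
\end{prop}

\begin{proof}
Let $F$ be $\log(1/h)$ or $|u|$. On $[o,e_+)$ we have $0\le F'\le u'$. By \eqref{eq:compare}, it suffices to
compare the upper limits of $F/\Lambda$ and $Fa$ at $e_+$.

Let $\omega=g\,m$. By \eqref{eq:DH}, $\|G_b\|$ is at most the norm of the kernel $e^{-|u(x)-u(y)|/2}$ on
$L^2(E_b,\omega)$. Define $y_i$ by $u(y_i)=u(b)+i/9$. By Lemma~\ref{lem:otelbaev}, the intervals
$(y_{i-1},y_i]$, $i\ge1$, cover $E_b$, and $\omega((y_{i-1},y_i])\le\omega(I_{y_i})\le9a(y_i)$. Schur's test gives
\[
\frac1{\Lambda(b)}\le\sup_{x\in E_b}\int_{E_b}e^{-|u(x)-u(y)|/2}\,\omega(dy)\le C\sup_{E_b}a .
\]
As $F$ is non-decreasing, $F(b)/\Lambda(b)\le C\sup_{E_b}(Fa)$.

Conversely, for $x$ near $e_+$, define $b$ by $u(b)=u(x)-2$. Then $I_x\subset E_b$, and for $y,z\in I_x$,
\[
G_b(y,z)=G(y,z)\big(1-e^{u(b)-u(y\wedge z)}\big)\ge\ell(x)e^{-1}(1-e^{-1})\ge\ell(x)/5 .
\]
Testing $G_b$ on $\one_{I_x}$ gives $a(x)\le5/\Lambda(b)$. So $F(x)a(x)\le5(F(b)+2)/\Lambda(b)$, and we conclude
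because $\Lambda(b)\to\infty$.
\end{proof}

The next statement covers every killing measure allowed by \eqref{eq:standing}.

\begin{cor}\label{cor:halfline}
Let $E=(0,\infty)$, $\int_1^\infty y\,k(dy)<\infty$ and $\sup_{x\le1}x\,k([x,2x])<\infty$. Then \eqref{eq:unif}
holds if and only if $\int_0^\infty y\,m(dy)<\infty$ and \eqref{eq:log} holds. If this integral is finite, $t_*$
is comparable to the upper limit in \eqref{eq:log}, with constants depending on $k$.
\end{cor}

\begin{proof}
Take $o=1$. A dyadic sum gives $k((x,\infty))\le C/x$ for all $x>0$. Hence
\[
w_+(x)\le2k((x,\infty))\le C/x,\qquad 1/x\le w_-(x)\le2/x+2k((x/2,x])\le C/x .
\]
So $cx\le\ell(x)\le x$, and (K1) means $\int y\,m(dy)<\infty$. Assume this. On $[1,\infty)$ we have
$H\le2\int_1^\infty y\,k(dy)$, and $a(x)\to0$ as $x\to\infty$. On $(0,1)$ we have $H(x)\asymp\log(1/x)$. Finally
$I_x\subset[x/2,2x]$, and $[x,2x]$ is covered by a bounded number of intervals $I_y$ with $y\in[x,2x]$.
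Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:explicit}.
\end{proof}

Condition (K2) is automatic when $a$ does not oscillate.

\begin{prop}\label{prop:monotone}
Suppose that, near each endpoint, $a$ is comparable to a monotone function. Then \eqref{eq:unif} is
equivalent to \textup{(K1)}, and \textup{(K1)} implies $t_*=t^*=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:otelbaev}, $a(x)\le\int_{\{|u-u(x)|\le1\}}g\,dm$, so $\int a\,du\le2\int g\,dm$. A monotone
integrable function of $u$ on a half-line is $o(1/|u|)$. Thus (K1) gives $Ha\le Ua\to0$.
\end{proof}

\section{Examples and comparison with earlier results}\label{sec:examples}

\subsection{On general diffusions}

Property \eqref{eq:unif} is invariant under homeomorphisms. A diffusion with scale function $s$ is
therefore handled by taking the images of its speed and killing measures under $s$.

\bigskip\noindent\textbf{Example 1.} Let $dX_t=X_t^r\,dB_t$ on $(0,\infty)$, killed at rate $x^\delta$, with
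$r,\delta\in\RR$. Then $m=x^{-2r}dx$, $k=x^{\delta-2r}dx$ and $\ell(x)\asymp x\wedge x^{r-\delta/2}$. Near each
endpoint, $a(x)\asymp\ell(x)^2x^{-2r}$ is comparable to a power. By Proposition~\ref{prop:monotone},
\eqref{eq:unif} holds if and only if $x^{1-2r}\wedge x^{-r-\delta/2}$ is integrable on $(0,\infty)$, that is,
\[
(1-r)(2r+\delta-2)>0 .
\]
For Feller's critical branching diffusion ($r=1/2$) this reads $\delta>1$. None of these processes satisfies
\eqref{eq:standing}.

\bigskip\noindent\textbf{Example 2.} Let $x_n=\exp(-2^n)$ and $0<\theta_n\le n$, for $n\ge1$. Let $m_n$ be a
measure of mass $\theta_n2^{-n}/x_n$ with a smooth density supported in $[x_n,2x_n]$. On $(0,\infty)$, put
\[
m(dx)=\frac{dx}{(2+x)^2\log^2(2+x)}+\sum_{n\ge1}m_n(dx),
\]
and take any $k$ with $\int y\,k(dy)<\infty$. Then \eqref{eq:standing} holds, and Corollary~\ref{cor:halfline} gives
$t_*\asymp\limsup\theta_n$.
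\begin{itemize}
\item If $\theta_n=1/n$, then $t_*=0$. The test \eqref{eq:test} fails, since $(3x_n,3x_{n-1})$ contributes at
least $\theta_n/6$ to the integral for $n\ge2$.
\item If $\theta_n=1$, then \eqref{eq:unif} holds, but $\Delta(t)=1$ for all small $t$.
\item If $\theta_n=n$, then $\Delta(t)=1$ for all $t$. Yet $\alpha$ attracts every initial law at an exponential
rate, and the $Q$-process is uniformly ergodic.
\end{itemize}

\noindent\textbf{Example 3.} Strong killing can destroy \eqref{eq:unif}. Let $m$ be Lebesgue measure on
$E=(0,1)$, so that (K1) holds for every $k$, and \eqref{eq:unif} holds for $k=0$. Take $o=1/2$,
$z_n=2^{-n}$, $N_n=\exp(5^n)$ and $k=\sum_{n\ge2}N_n\delta_{z_n}$. We have $w_-(z_n+s)\ge(1/s)\wedge N_n$.
At $x=3z_n/4$, this gives $H(x)\ge\log(N_nz_n)$, while $a(x)=\ell(x)^2\ge z_n^2/64$. So (K2) fails.

\subsection{Application to population dynamics}

Let $dY_t=\sqrt{Y_t}\,dB_t+Y_tf(Y_t)\,dt$, killed at a locally integrable rate $\kappa$. As in
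\cite[Prop.\,4.2]{CV17}, suppose that $f\in L^1_{\rm loc}([0,\infty))$ and that, for some $r>0$,
$f(y)\le-cy^r$ for large $y$ and $\int_1^\infty\kappa(y)y^{-1-r}dy<\infty$. It is checked there that, on natural
scale, the integral \eqref{eq:standing} converges at infinity. Near $0$, the scale function is bi-Lipschitz
and the speed measure is comparable to $dy/y$. Corollary~\ref{cor:halfline} thus gives \eqref{eq:unif} as soon as
\[
\sup_{y\le1}\int_y^{2y}\kappa(z)\,dz<\infty .
\]
This allows $\kappa(y)=1/y$ near $0$, whereas \cite{CV17} requires $\kappa$ to be bounded or $\kappa(y)/y$ to be
integrable there.

\subsection{On drifted Brownian motions and comparison with the literature}\label{sec:lit}

Theorem~1.1 of \cite{HZ} asserts \eqref{eq:unif} for $dY_t=dB_t-q(Y_t)\,dt$ on $(0,\infty)$, with $q\in C^1$,
whenever $0$ is regular or exit and $\infty$ is entrance. Example~2 with $k=0$ and $\theta_n=n$ is of this form,
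with $q$ smooth, after the change of variable $x\mapsto\int_0^x(dm/dy)^{1/2}dy$. This map sends $(0,\infty)$
onto itself: the integral diverges at infinity, and $m_n$ contributes at most $(n2^{-n})^{1/2}$ to it.
In view of this conflict, we check the failure of \eqref{eq:unif} without using our theorems.

The Green function of the interval $J_n=(x_n/2,4x_n)$ is at least $x_n/2$ on $[x_n,2x_n]^2$. So the Green
operator has norm at least $n2^{-n-1}$, and the first Dirichlet eigenvalue of $J_n$ is at most $2^{n+1}/n$.
If $y_n\in J_n$ maximizes the first eigenfunction, then
\[
\PP_{y_n}(t<\tau_\d)\ge\exp(-t2^{n+1}/n)=x_n^{2t/n}.
\]
Since $X$ stopped at $0$ is a non-negative local martingale, $\PP_{y_n}(X_t\ge z)\le4x_n/z$. Hence, for all
$t,z>0$,
\[
\PP_{y_n}(X_t\ge z\mid t<\tau_\d)\le4z^{-1}x_n^{1-2t/n}\longrightarrow0\qquad(n\to\infty),
\]
which rules out \eqref{eq:unif}.

The argument of \cite{HZ} starts from the uniform ergodicity of the $Q$-process. That property does hold
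(Theorem~\ref{thm:Q}), but $\Phi_t$ involves the action of $Q_t$ on the unbounded function $1/\eta$, which it
does not control.

\section{On hitting and absorption times near the boundary}\label{sec:hitting}

We first show that (K1) is needed for the process to come back from the boundary in bounded time.

\begin{lem}\label{lem:K1}
Let $t>0$ and let $K\subset E$ be compact. If $P_t\one_K\ge ch$, then \textup{(K1)} holds. The same is true if
the kernel of a ground state satisfies $\inf_xQ_t(x,K)>0$.
\end{lem}

\begin{proof}
Take $b>o$ to the right of $K$. For $x>b$ we have $\PP_x(T_b\le t)\ge ch(x)$, so \eqref{eq:cond} gives
$P^b_th\le(1-c')h$ with $c'=ch(b)$. As $P^b_sh\le h$ for all $s$, we get $G_bh\le(t/c')h$. By \eqref{eq:Gb},
\[
\int_{(b,x]}\Big(1-\frac{\rho(b)}{\rho(y)}\Big)g(y)\,m(dy)\le\frac{G_bh(x)}{h(x)}\le\frac t{c'} .
\]
Letting $x\to e_+$ shows that $g$ is $m$-integrable near $e_+$.

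If $\phi$ is a ground state, $\phi(X_s)\one_{s<\tau_\d}$ is a non-negative supermartingale. Stopping it at $T_o$
gives $\phi\ge\phi(o)h$. So $\inf_xQ_t(x,K)>0$ implies $P_t\one_K\ge c\phi\ge c\phi(o)h$.
\end{proof}

The next result is the main estimate. Kac's moment formula and \eqref{eq:eps} bound the exponential moments of
order $\lambda<1/\eps(b)$. We need to reach $\Lambda(b)$, which may be much larger.

\begin{prop}\label{prop:moments}
Assume \textup{(K1)}. Let $0<\lambda<\Lambda(b)$ and $M=(1-\lambda/\Lambda(b))^{-1}$. For all $x\in E_b$,
\begin{align}
\EE_x[e^{\lambda T_b}\mid T_b<\infty]&\le e^{\lambda M\eps(b)},\label{eq:mom1}\\
\EE_x[e^{\lambda(T_b\wedge\tau_\d)}]&\le e^{2\lambda M\eps(b)}.\label{eq:mom2}
\end{align}
\end{prop}

\begin{proof}
\textit{Step 1: proof of \eqref{eq:mom1}.} For $b\le z\le x$, let $v_z(x)=\EE_x[e^{\lambda T_z}\mid T_z<\infty]$.
From \eqref{eq:cond} and $\int_0^\infty t^{j-1}P^z_t\,dt=(j-1)!\,G_z^j$, we obtain Kac's formula
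\begin{equation}\label{eq:kac}
\psi v_z=\sum_{j\ge0}\lambda^jG_z^j\psi\qquad\text{on }E_z.
\end{equation}
Since $0\le G_z\le G_b$, we have $\|G_z\|\le1/\Lambda(b)$. Taking the scalar product with $\psi$ gives
\begin{equation}\label{eq:L2}
\int_{E_z}v_z\psi^2\,dm\le M\int_{E_z}\psi^2\,dm<\infty .
\end{equation}
By the strong Markov property, $v_b(y)=v_b(z)v_z(y)$ for $b<z<y$. In particular $v_b$ is non-decreasing,
hence finite everywhere by \eqref{eq:L2}. By \eqref{eq:kac}, $\psi v_b=\psi+\lambda G_b(\psi v_b)$. Using
\eqref{eq:Gb}, then the factorization and \eqref{eq:L2}, we get
\begin{align*}
v_b(x)&=1+\lambda\int_b^x\rho'(z)\Big(\int_{E_z}v_b\psi^2\,dm\Big)dz\\
&\le1+\lambda M\int_b^xv_b(z)\,\rho'(z)\Big(\int_{E_z}\psi^2\,dm\Big)dz .
\end{align*}
Gronwall's lemma gives \eqref{eq:mom1}, because
\[
\int_b^{e_+}\rho'(z)\Big(\int_{E_z}\psi^2\,dm\Big)dz=\int_{E_b}(\rho-\rho(b))\,\psi^2\,dm\le\eps(b).
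\]

\noindent\textit{Step 2: proof of \eqref{eq:mom2}.} Let $R(x,y)=\int_0^\infty e^{\lambda t}p^b_t(x,y)\,dt$. We have
\[
p^b_{t+s}(y,y)=\|P^b_{s/2}\,p^b_{t/2}(\cdot,y)\|_2^2\le e^{-s\Lambda(b)}p^b_t(y,y).
\]
So $\int_s^\infty p^b_t(y,y)\,dt\le e^{-s\Lambda(b)}G_b(y,y)$, and therefore $R(y,y)\le MG_b(y,y)$.
For $x\ge y$, (F2) applied on $E_b$ shows that the measure $p^b_t(x,y)\,dt$ is the convolution of
$\PP_x(T_y\in dt)$ with $p^b_t(y,y)\,dt$. Since $v_y\le v_b$,
\[
R(x,y)=v_y(x)\frac{\psi(x)}{\psi(y)}R(y,y)\le Me^{\lambda M\eps(b)}G_b(x,y).
\]
By symmetry the bound holds for all $x,y\in E_b$. As $G_b(x,y)\le g(y)$,
\[
\EE_x[e^{\lambda(T_b\wedge\tau_\d)}]=1+\lambda\int_{E_b}R(x,y)\,m(dy)
\le1+\lambda M\eps(b)e^{\lambda M\eps(b)}\le e^{2\lambda M\eps(b)}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:survival}
Assume \textup{(K1)}. The function $P_t1/h$ is bounded if $t>t_*$, and unbounded if $0<t<t_*$.
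\end{prop}

\begin{proof}
Suppose that $P_t1\le Ch$. Since $h\le h(b)$ on $E_b$, Schur's test gives
\[
e^{-t\Lambda(b)}=\|P^b_t\|\le\sup_{E_b}P^b_t1\le Ch(b).
\]
As $\Lambda(b)\to\infty$, this forces $t\ge t_*$.

Now let $t>t_*$. We bound $P_t1/h$ on $[o,e_+)$. We may assume $h(e_+-)=0$, since otherwise there is nothing
to prove. For $j\ge1$ choose $b_j>o$ with $h(b_j)=e^{-j}$, so that $b_j\uparrow e_+$. Fix $0<\theta<1<\sigma$ with
$\theta^2t>\sigma t_*$, and then $j_0$ such that
\[
\theta^2t\,\Lambda(b_j)\ge\sigma j\quad\text{and}\quad3\eps(b_j)\le(1-\theta)^2t\qquad\text{for }j\ge j_0 .
\]
It is enough to consider $x>b_{j_0}$. On $\{t<\tau_\d\wedge T_{b_{j_0}}\}$, the minimum of $X$ over $[0,t]$ lies
in $(b_j,b_{j+1}]$ for some $j\ge j_0$ with $b_j<x$. So, with $y_j=x\wedge b_{j+1}$,
\[
\PP_x(t<\tau_\d)\le e^{j_0}h(x)+\sum_{j\ge j_0,\ b_j<x}\PP_x(T_{y_j}<\infty,\ T_{b_j}\wedge\tau_\d>t).
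\]
Take $\lambda=\theta\Lambda(b_j)$, so that $M=1/(1-\theta)$. By Markov's inequality, the strong Markov property at
$T_{y_j}$, the inequality $v_{y_j}\le v_{b_j}$ and Proposition~\ref{prop:moments}, the $j$-th term is at most
\begin{align*}
e^{-\lambda t}\,\frac{h(x)}{h(y_j)}\,v_{y_j}(x)\,\EE_{y_j}\big[e^{\lambda(T_{b_j}\wedge\tau_\d)}\big]
&\le h(x)\,e^{j+1}e^{-\lambda(t-3M\eps(b_j))}\\
&\le h(x)\,e^{j+1}e^{-\theta^2t\Lambda(b_j)}\le h(x)\,e^{1-(\sigma-1)j}.
\end{align*}
The series converges, so $\PP_x(t<\tau_\d)\le Ch(x)$.
\end{proof}

\section{Proof of the results of Section~\ref{sec:results}}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:eta}}

\textit{Step 1: the eigenfunctions.} By \eqref{eq:DH}, $h\le g/g(o)$, so $h\in L^1(m)\cap L^2(m)$. Also
$G(x,y)^2\le g(x)g(y)$, so $G=\int_0^\infty P_t\,dt$ is a Hilbert--Schmidt operator. Its kernel is positive. This
gives the basis $(\phi_n)$, with $\lambda_0>0$ simple and $\phi_0>0$ by the Perron--Frobenius theorem. We use the
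versions for which $\phi_n=\lambda_nG\phi_n$ everywhere. They are continuous by dominated convergence. They
satisfy $P_t\phi_n=e^{-\lambda_nt}\phi_n$ everywhere, because the kernels $P_t$ and $G$ commute.

Choose $b$ with $\lambda_n\eps(b)\le1/2$. On $E_b$, the strong Markov property gives
$\phi_n=\frac{\phi_n(b)}{h(b)}h+\lambda_nG_b\phi_n$. Solving this equation in $L^2(E_b,m)$, we find
\[
\phi_n=\frac{\phi_n(b)}{h(b)}\sum_{j\ge0}\lambda_n^jG_b^jh .
\]
By \eqref{eq:eps} the sum lies between $h$ and $2h$. With continuity, this proves $|\phi_n|\le C_nh$ and
$\phi_0\asymp h$ on $E$. By symmetry of $P_t$, $\alpha P_t=e^{-\lambda_0t}\alpha$, so $\alpha$ is quasi-stationary.

\medskip\noindent\textit{Step 2: reduction of \eqref{eq:V} to a compact set.} This step follows an idea used by
Mao and Wang \cite{MW} for conservative processes. As $\alpha(\eta)=1$ and $\eta\le Ch\le CV$, we may subtract
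$\alpha(f)\eta$ from $f$ and assume $\alpha(f)=0$. Fix $K=[b_-,b_+]$ with $b_-<o<b_+$ and $\Lambda(b_\pm)>\lambda_1$.
It suffices to prove
\begin{equation}\label{eq:local}
\sup_K|P_tf|\le Ce^{-\lambda_1t},\qquad t\ge0,
\end{equation}
with $C$ independent of $f$. Indeed, for $b=b_\pm$ and $x\in E_b$, we then have
\[
|P_tf(x)|\le P^b_tV(x)+C\,\EE_x\big[e^{-\lambda_1(t-T_b)};\,T_b\le t\big]\le Ce^{-\lambda_1t}V(x)
\]
by \eqref{eq:cond} and Proposition~\ref{prop:moments}. Note that \eqref{eq:local} is obvious for $t\le1$.

\medskip\noindent\textit{Step 3: the case $V=h$.} Here $f\in L^2(m)$ is orthogonal to $\phi_0$. For $y\in K$ and $t\ge1$,
\[
|P_tf(y)|\le p_2(y,y)^{1/2}\,\|P_{t-1}f\|_2\le Ce^{-\lambda_1t}\|h\|_2 .
\]

\noindent\textit{Step 4: the case $V=1$.} For $y\in K$ let $f_y=p_1(\cdot,y)$. We claim that $f_y\le Ch$, uniformly
in $y$. Fix $b'>b_+$ and let $x\ge b'$. By (F2), the measure $p_s(x,y)\,ds$ is the convolution of
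$p_s(b',b_+)\,ds$, $\PP_x(T_{b'}\in ds)$ and $\PP_y(T_{b_+}\in ds)$. By (F1), $p_s(b',b_+)$ is bounded for $s\le2$.
So $p_s(x,y)\le Ch(x)$ for almost all $s\le2$, hence for $s=1$ by continuity. The left side is symmetric, and on
compact sets the claim follows from continuity.

Since $m(f\eta)=0$, the symmetry of $P_t$ and the case $V=h$ give, for $t\ge1$,
\[
|P_tf(y)|=\Big|\int f\,\big(P_{t-1}f_y-e^{-\lambda_0(t-1)}\alpha(f_y)\,\eta\big)\,dm\Big|\le Ce^{-\lambda_1t}\,m(h).
\]
This completes the proof of \eqref{eq:V}.

\medskip\noindent\textit{Step 5: conditional distributions.} For every initial law $\mu$,
\begin{equation}\label{eq:lower}
\mu(P_t1)\ge\mu(P_t\eta)/\|\eta\|_\infty=e^{-\lambda_0t}\mu(\eta)/\|\eta\|_\infty .
\end{equation}
Apply \eqref{eq:V} with $V=1$ to $f=\one_A-\alpha(A)$, integrate against $\mu$ and divide by $\mu(P_t1)$. This gives
the bound on $\|\Phi_t(\mu)-\alpha\|_{TV}$, which implies uniqueness.\qed

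\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:time}}

\textit{Step 1: if $\Delta(t)<1$, then $t\ge t_*$.} Choose a compact $K$ with $\Phi_t(\delta_o)(K)>\Delta(t)$. Then
$\inf_x\Phi_t(\delta_x)(K)>0$, that is, $P_t\one_K\ge cP_t1$. The strong Markov property at $T_o$ gives
$P_t1\ge\PP_o(t<\tau_\d)\,h$. So (K1) holds by Lemma~\ref{lem:K1}. Moreover $\one_K\le Ch$, so
$P_t1\le CP_th\le Ch$. Proposition~\ref{prop:survival} gives $t\ge t_*$.

\medskip\noindent\textit{Step 2: if $t>t_*$, then $\Delta(t)<1$.} Choose $K=[b_-,b_+]$ with $b_-<o<b_+$ and
$\eps(b_\pm)\le t/4$. For $b=b_\pm$ and $x\in E_b$, \eqref{eq:cond} and \eqref{eq:eps} give
$\EE_x[T_b\mid T_b<\infty]\le t/4$. So, from any $x\in E$, the process visits $K$ by time $t/2$ with probability at
least $h(x)/2$. The density $p$ is bounded below on $[t/2,t]\times K^2$. Hence
\[
P_t(x,\cdot)\ge c\,h(x)\,m(\cdot\cap K).
\]
By Proposition~\ref{prop:survival}, $\Phi_t(\delta_x)\ge c\,m(\cdot\cap K)$ for all $x$, so $\Delta(t)<1$. This proves
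Theorem~\ref{thm:time}.

\medskip\noindent\textit{Step 3: the equivalences.} By Proposition~\ref{prop:explicit}, (i) means that $t_*<\infty$.
So (iii) implies (i) by Step~1, and clearly (ii) implies (iii). Assume (i) and fix $t_0>t_*$. Let
$f=\one_A-\alpha(A)$. Then $\alpha(P_{t_0}f)=0$, and $|P_{t_0}f|\le Ch$ by Proposition~\ref{prop:survival}.
Applying \eqref{eq:V} with $V=h$ to $P_{t_0}f$, we get
\[
|P_tf|\le Ce^{-\lambda_1t}\,\eta,\qquad t\ge t_0 .
\]
Together with \eqref{eq:lower}, this gives the upper bound in \eqref{eq:rate} for $t\ge t_0$, and thus for all $t$
after enlarging $C$. In particular (ii) holds.

\medskip\noindent\textit{Step 4: the rate is optimal.} Choose $\delta>0$ with $\delta|\phi_1|\le\phi_0/2$, and let $\mu$
be proportional to $(\phi_0+\delta\phi_1)m$. With $\gamma=\lambda_1-\lambda_0$, the measure $\Phi_t(\mu)$ is
proportional to $(\phi_0+\delta e^{-\gamma t}\phi_1)m$. So
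\[
\Phi_t(\mu)(\phi_1)\ge\frac{\delta e^{-\gamma t}}{2m(\phi_0)},\qquad\text{while}\qquad\alpha(\phi_1)=0 .
\]
Since $\phi_1$ is bounded, the lower bound in \eqref{eq:rate} follows.\qed

\subsection{Proof of Theorem~\ref{thm:Q}}

By the Markov property and the uniform convergence of $e^{\lambda_0t}P_t1$ to $\eta$,
\[
\PP_x(A\mid t<\tau_\d)=\frac{\EE_x[\one_A\,P_{t-s}1(X_s);\,s<\tau_\d]}{P_t1(x)}\longrightarrow
\frac{e^{\lambda_0s}}{\eta(x)}\,\EE_x[\one_A\,\eta(X_s);\,s<\tau_\d].
\]
The limit is the law of the Doob transform of $X$ by $\eta$. For $|f|\le1$, \eqref{eq:V} with $V=h$, applied to
$\eta f$, gives $|Q_tf-\beta(f)|\le Ce^{-(\lambda_1-\lambda_0)t}$. For the converse, take a compact $K$ with
$\beta(K)>0$. Then $\inf_xQ_t(x,K)>0$ for large $t$, and Lemma~\ref{lem:K1} applies.\qed

\subsection{Proof of Theorem~\ref{thm:IU}}

\textit{Step 1: necessity.} Suppose that $p_t(x,y)\le C\phi(x)\phi(y)$. Then
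$Q_t(x,E\setminus K)\le C\int_{E\setminus K}\phi^2dm\le1/2$ for a large compact $K$. So (K1) holds by
Lemma~\ref{lem:K1}. Being positive, $\phi$ is not orthogonal to $\phi_0$, so it is a multiple of $\phi_0$ and
$\phi\asymp h$. The Hilbert--Schmidt bound and \eqref{eq:eps} give
\[
e^{-t\Lambda(b)}=\|P^b_t\|\le C\int_{E_b}h^2\,dm\le Ce^{-|u(b)|}.
\]
Hence $t\ge t^*$.

\medskip\noindent\textit{Step 2: sufficiency.} Let $t>t'>t^*$. We decompose a loop according to its minimum, as in
Williams' path decomposition. For $\lambda>0$, Lemma~\ref{lem:otelbaev} applied to $k+\lambda m$ shows that
$\varphi_\lambda/\psi_\lambda$ vanishes at $e_-$. Its derivative is $2/\psi_\lambda^2$, so
\[
\int_0^\infty e^{-\lambda s}p_s(x,x)\,ds=2\int_{e_-}^x\Big(\frac{\psi_\lambda(x)}{\psi_\lambda(z)}\Big)^2dz .
\]
Let $S_{x,z}$ be the sum of two independent variables with law $\PP_x(T_z\in\cdot\mid T_z<\infty)$. By (F2) and
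uniqueness of Laplace transforms,
\begin{equation}\label{eq:loop}
\int_{t'}^\infty p_s(x,x)\,ds=\psi(x)^2\int_{e_-}^x\PP(S_{x,z}>t')\,\rho'(z)\,dz .
\end{equation}
Fix $0<\theta<1<\sigma$ with $\theta^2t'>\sigma t^*$. Choose $b>o$ such that, for all $z\ge b$,
$\theta^2t'\Lambda(z)\ge\sigma u(z)$ and $2\eps(z)\le(1-\theta)^2t'$. For $b\le z<x$, \eqref{eq:mom1} with
$\lambda=\theta\Lambda(z)$ gives
\[
\PP(S_{x,z}>t')\le e^{-\theta^2t'\Lambda(z)}\le\rho(z)^{-\sigma}.
\]
So the last integral in \eqref{eq:loop} is at most $\rho(b)+\int_{\rho(b)}^\infty y^{-\sigma}dy<\infty$. Since
$s\mapsto p_s(x,x)$ is non-increasing, $(t-t')\,p_t(x,x)\le Ch(x)^2$ for $x\ge o$, and likewise for $x\le o$. By the
Cauchy--Schwarz inequality,
\[
p_t(x,y)\le\sqrt{p_t(x,x)\,p_t(y,y)}\le C\phi_0(x)\phi_0(y).
\]
The explicit criteria follow from Proposition~\ref{prop:explicit}.\qed

\medskip
Condition (K1) is a one-dimensional form of the small perturbation property. That property is known to be
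necessary for intrinsic ultracontractivity, by work of Murata and Tomisaki, and not to be sufficient for
planar domains; see \cite[Sec.\,6]{Pinchover} and \cite{BD}. For earlier results on this question in dimension
one, see \cite{Tomisaki}. What Theorem~\ref{thm:IU} adds is the exact complementary condition and the value
of $t^*$.

\begin{thebibliography}{99}\small

\bibitem{BD} R.~Ba\~nuelos and B.~Davis. A geometrical characterization of intrinsic ultracontractivity for
planar domains with boundaries given by the graphs of functions. \emph{Indiana Univ. Math. J.} 41, 1992.

\bibitem{BS} A.~N. Borodin and P.~Salminen. \emph{Handbook of Brownian Motion: Facts and Formulae}.
Birkh\"auser, 2nd edition, 2002.

\bibitem{CCLMMS} P.~Cattiaux, P.~Collet, A.~Lambert, S.~Mart\'inez, S.~M\'el\'eard and J.~San Mart\'in.
Quasi-stationary distributions and diffusion models in population dynamics. \emph{Ann. Probab.} 37, 2009.

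\bibitem{CV16} N.~Champagnat and D.~Villemonais. Exponential convergence to quasi-stationary distribution and
$Q$-process. \emph{Probab. Theory Related Fields} 164, 2016.

\bibitem{CV17} N.~Champagnat and D.~Villemonais. Exponential convergence to quasi-stationary distribution for
absorbed one-dimensional diffusions with killing. \emph{ALEA} 14, 2017. arXiv:1510.05794.

\bibitem{CV18} N.~Champagnat and D.~Villemonais. Uniform convergence of conditional distributions for absorbed
one-dimensional diffusions. \emph{Adv. in Appl. Probab.} 50, 2018. arXiv:1506.02385.

\bibitem{CV23} N.~Champagnat and D.~Villemonais. General criteria for the study of quasi-stationarity.
\emph{Electron. J. Probab.} 28, 2023.

\bibitem{CS} N.~Chernyavskaya and L.~Shuster. Estimates for the Green function of a general Sturm--Liouville
operator and their applications. \emph{Proc. Amer. Math. Soc.} 127, 1999.

\bibitem{DH} E.~B. Davies and E.~M. Harrell. Conformally flat Riemannian metrics, Schr\"odinger operators and
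semiclassical approximation. \emph{J. Differential Equations} 66, 1987.

\bibitem{DS} E.~B. Davies and B.~Simon. Ultracontractivity and the heat kernel for Schr\"odinger operators and
Dirichlet Laplacians. \emph{J. Funct. Anal.} 59, 1984.

\bibitem{HZ} G.~He and H.~Zhang. Uniform convergence of conditional distributions for one-dimensional diffusion
processes. arXiv:2208.08911.

\bibitem{IM} K.~It\^o and H.~P. McKean. \emph{Diffusion Processes and their Sample Paths}. Springer, 1974.

\bibitem{KaS} K.~Kaleta and R.~L. Schilling. Quasi-ergodicity of compact strong Feller semigroups on $L^2$.
arXiv:2304.12834.

\bibitem{KP} R.~Knobloch and L.~Partzsch. Uniform conditional ergodicity and intrinsic ultracontractivity.
\emph{Potential Anal.} 33, 2010.

\bibitem{KS} M.~Kolb and D.~Steinsaltz. Quasilimiting behavior for one-dimensional diffusions with killing.
\emph{Ann. Probab.} 40, 2012.

\bibitem{Littin} J.~Littin. Uniqueness of quasistationary distributions and discrete spectra when $\infty$ is an
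entrance boundary and $0$ is singular. \emph{J. Appl. Probab.} 49, 2012.

\bibitem{MW} Y.-H. Mao and T.~Wang. Convergence rates in uniform ergodicity by hitting times and
$L^2$-exponential convergence rates. arXiv:2102.07069.

\bibitem{Pinchover} Y.~Pinchover. Topics in the theory of positive solutions of second-order elliptic and
parabolic partial differential equations. arXiv:math/0512430.

\bibitem{SE} D.~Steinsaltz and S.~N. Evans. Quasistationary distributions for one-dimensional diffusions with
killing. \emph{Trans. Amer. Math. Soc.} 359, 2007.

\bibitem{Takeda} M.~Takeda. Existence and uniqueness of quasi-stationary distributions for symmetric Markov
processes with tightness property. \emph{J. Theoret. Probab.} 32, 2019.

\bibitem{Tomisaki} M.~Tomisaki. Intrinsic ultracontractivity and small perturbation for one-dimensional
generalized diffusion operators. \emph{J. Funct. Anal.} 251, 2007.

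\end{thebibliography}

\end{document}
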